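\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\co}[1]{\langle #1\rangle}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[A short proof of the Cho--Huh expansion]{A short proof of the Cho--Huh $e$-expansion of chromatic quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and Huh expressed the $e$-coefficients of the chromatic quasisymmetric function of a natural unit interval order with no three-element chain as sums over certain $P$-tableaux. We derive their formula directly from the definition of a proper coloring. The main step is a three-term recurrence, obtained by appending one letter to a word. No Schur expansion or sign reversing involution is needed, and the symmetry of the function is a consequence of the proof. With one correction term, the recurrence also gives the $e$-positivity of their second class.
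\end{abstract}

\maketitle

\section{Introduction}

The chromatic symmetric function $X_G(\x)$ of a graph $G$ was defined by Stanley \cite{S1} in 1995, and Shareshian and Wachs \cite{SW} refined it to the chromatic quasisymmetric function $X_G(\x,t)$. They conjectured that $X_G(\x,t)$ is $e$-positive when $G$ is the incomparability graph of a natural unit interval order $P$. Hikita \cite{Hik} proved this at $t=1$, which settled the Stanley--Stembridge conjecture \cite{SS}, and a proof of the graded statement has been announced in \cite{OAI}. An earlier theorem of Cho and Huh \cite[Theorem 3.3]{CH} treats the orders with no three-element chain, often called the abelian case. It identifies every $e$-coefficient as the inversion enumerator of an explicit set of $P$-tableaux.

The purpose of this paper is to give a short proof of that theorem, including the tableau formula, which relies on no other result. Cho and Huh start from the Schur expansion of Gasharov and Shareshian--Wachs, pass to a signed $e$-expansion, and remove the negative terms by an injection. We go from colorings to the $e$-basis in one step. The single-cell rows of their tableaux spell words of a special kind, and the generating functions $W_k$ of these words satisfy
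\[
W_kE_1=W_{k+1}+W_{k-1}E_2,
\]
where $E_1$ and $E_2$ enumerate the possible color classes of sizes one and two. This recurrence turns the addition of a color into one step of a lattice walk, and the walks that end at $(i,j)$ have total weight $e_ie_j$.

Several ingredients are borrowed. Encoding color classes by elements such as $E_j$ is an idea of Stanley \cite{S2}, whose noncommutative form is due to Hwang \cite{Hw} and to Blasiak, Eriksson, Pylyavskyy and Siegl \cite{BEPS}. The words come from the power sum expansion of Shareshian--Wachs \cite{SW} and Athanasiadis \cite{Ath}. The closest earlier work is \cite{Hw}: in its language $W_k$ is a power sum, the recurrence is Newton's identity in two variables, and the walk is the dual Cauchy identity in two variables. Our contribution is the observation that the recurrence can be read off from the last two letters of a word, after which none of the general theory is required.

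Section~\ref{sec:pre} fixes the notation and reviews the earlier proofs. The theorem is proved in Sections~\ref{sec:setup} and~\ref{sec:first}. Section~\ref{sec:second}, which is not needed for it, applies the same method to the second $e$-positive class of \cite{CH}. We do not revisit the explicit formulae and unimodality statements that are deduced from the theorem in \cite[Section 4]{CH}.

\section{Preliminaries}\label{sec:pre}

\subsection{Chromatic quasisymmetric functions and $P$-tableaux}

We write $[n]=\{1,\dots,n\}$. The elementary symmetric functions in $\x=(x_1,x_2,\dots)$ are $e_k=\sum_{i_1<\dots<i_k}x_{i_1}\cdots x_{i_k}$, with $e_0=1$, and $e_\la=e_{\la_1}e_{\la_2}\cdots$. A linear combination of the $e_\la$ is \emph{$e$-positive} if its coefficients lie in $\mathbb{N}[t]$.

\begin{defn}[\cite{SW}]
Let $m_1\le\dots\le m_n=n$ be integers with $m_i\ge i$. The \emph{natural unit interval order} $P=P(m_1,\dots,m_{n-1})$ is the order on $[n]$ in which $i<_Pj$ means $m_i<j$. In its \emph{incomparability graph} $G$, two vertices $i<j$ are adjacent when $j\le m_i$. The \emph{chromatic quasisymmetric function} of $G$ is
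\[
X_G(\x,t)=\sum_\kappa t^{\asc(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)}.
\]
Here $\kappa:[n]\to\{1,2,\dots\}$ runs over the proper colorings of $G$, and $\asc(\kappa)$ counts the edges $\{i,j\}$ with $i<j$ and $\kappa(i)<\kappa(j)$.
\end{defn}

The letters $P$ and $G$ keep this meaning throughout. A coloring is proper exactly when each color class is a chain of $P$.

\begin{defn}[\cite{Ga,SW}]
A \emph{$P$-tableau} is a filling $T=[a_{i,j}]$ of a Young diagram, in English notation, that uses each element of $P$ once and satisfies $a_{i,j}<_Pa_{i,j+1}$ and $a_{i+1,j}\not<_Pa_{i,j}$ wherever these entries exist. The number of edges $\{i,j\}$ of $G$ such that $i<j$ and $i$ lies in a lower row than $j$ is denoted by $\inv_G(T)$.
\end{defn}

\begin{rem}
For comparison, we list earlier approaches to the case in which $P$ has no three-element chain. Positivity at $t=1$ goes back to \cite{SS,S1}.
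\begin{enumerate}
\item Cho and Huh \cite{CH} combine the Jacobi--Trudi identity and an injection with the Schur expansion of \cite{Ga,SW}. That expansion rests in turn on the symmetry of $X_G(\x,t)$ and on a sign reversing involution.
\item Harada and Precup \cite{HP} use the cohomology of Hessenberg varieties. Nadeau and Tewari \cite{NT} point out that their formula also follows by adding the parameter $t$ to Stanley's argument on acyclic orientations \cite{S1}, which uses the theory of $P$-partitions.
\item Abreu and Nigro \cite{AN} use a reduction algorithm based on the modular law. They express the coefficients by $q$-hit numbers and also prove unimodality. Further proofs of their formula use $q$-rook theory \cite{CMP} and down-up algebras \cite{NT}.
\item Hwang \cite{Hw} proves, for every $P$, the commutation of the noncommutative elementary functions, a Cauchy identity, a word formula for the noncommutative power sums, and a factorization of certain monomial functions. Together these yield the present case.
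\end{enumerate}
\end{rem}

\subsection{Basic setup}\label{sec:setup}

Let $\A$ be the free $\mathbb{Z}[t]$-module with basis $\{u_S : S\subseteq[n]\}$. Put $u_Su_{S'}=0$ if $S$ and $S'$ meet, and otherwise put
\[
u_Su_{S'}=t^{d}\,u_{S\cup S'},\qquad d=|\{(j,i)\in S\times S' : j>i,\ j\text{ is adjacent to }i\}|.
\]
However it is bracketed, a product over disjoint sets acquires one factor $t$ for each edge whose larger end lies in an earlier set than its smaller end. Thus $\A$ is an associative algebra, graded by $|S|$, with unit $u_\emptyset$. We write $\co{f}$ for the coefficient of $u_{[n]}$ in $f$.

A \emph{word} is a sequence $w=w_1\cdots w_k$ of distinct elements of $[n]$, and we set $u_w=u_{\{w_1\}}\cdots u_{\{w_k\}}$. If the letters of $w$ form a chain $C$, then $u_w=u_C$ whatever their order. Define
\[
E_j=\sum_{C\text{ a chain},\ |C|=j}u_C,\qquad F(x)=\sum_{j\ge0}x^jE_j .
\]
It suffices to prove our formulae in finitely many variables $x_1,\dots,x_N$, with $N$ arbitrary; these variables commute with $\A$. A proper coloring $\kappa$ is a list of disjoint, possibly empty, chains $C_1,\dots,C_N$ covering $[n]$, and $u_{C_N}\cdots u_{C_1}=t^{\asc(\kappa)}u_{[n]}$. Hence
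\begin{equation}\label{eq:color}
X_G(\x,t)=\co{F(x_N)\cdots F(x_1)}.
\end{equation}

The following lemma is the smallest case of \cite[Theorem 4.2]{Hw}.

\begin{lem}\label{lem:commute}
$E_1E_2=E_2E_1$.
\end{lem}

\begin{proof}
Compare the coefficients of $u_{\{a,b,c\}}$, where $a<b<c$. If $a$ is adjacent to $c$, then $c\le m_a\le m_b$, so the three vertices form a triangle and both coefficients are $0$. Otherwise both coefficients are $t$, $1+t$ or $3$, according as $b$ is adjacent to two, one or none of $a$ and $c$.
\end{proof}

\section{The two $e$-positive classes}\label{sec:main}

\subsection{The first class}\label{sec:first}

The first class of \cite{CH} consists of the orders with $m_1=r<n$ and $m_{r+1}=n$. For these, $\{1,\dots,r\}$ and $\{r+1,\dots,n\}$ are cliques of $G$, so $P$ has no three-element chain. This is all that we use.

\begin{defn}
Let $w$ be a nonempty word. A letter $v$ not in $w$ \emph{fits} $w$ if, in the order $P$, it is neither below the last letter of $w$ nor above every letter of $w$. A word is \emph{admissible} if each letter after the first fits the word preceding it. For $k\ge1$, let $W_k$ be the sum of $u_w$ over the admissible words $w$ of length $k$, and put $W_0=2$.
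\end{defn}

Note that $W_1=E_1$, and that a letter which does not fit $w$ is comparable to the last letter of $w$.

\begin{lem}\label{lem:rec}
If $P$ has no three-element chain, then
\[
W_kE_1=W_{k+1}+W_{k-1}E_2\qquad\text{for all }k\ge1 .
\]
\end{lem}

\begin{proof}
Call a word \emph{blocked} if it consists of an admissible word followed by one letter that does not fit. Then $W_kE_1-W_{k+1}$ is the sum over the blocked words of length $k+1$. For $k=1$ these are the words $ab$ and $ba$ with $a<_Pb$, and their sum is $2E_2$.

Let $k\ge2$. Every blocked word of length $k+1$ has the form $wab$ or $wba$, where $w$ is admissible of length $k-1$ and $a<_Pb$ are not in $w$. Since $u_{wab}=u_{wba}=u_wu_{\{a,b\}}$, it is enough to show that, for every such $w,a,b$, exactly one of the two words is blocked.
\begin{enumerate}
\item[(i)] Suppose that $b$ fits $w$. Then $wba$ is blocked. The word $wab$ is not, because $b$ also fits $wa$.
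\item[(ii)] Suppose that $a$ fits $w$ and $b$ does not. As $a$ is not below the last letter of $w$, neither is $b$. So $b$ is above every letter of $w$, and $wab$ is blocked. The word $wba$ is not, because $wb$ is not admissible.
\item[(iii)] If neither letter fits $w$, then $a$, $b$ and the last letter of $w$ form a three-element chain. So this case does not occur.\qedhere
\end{enumerate}
\end{proof}

The recurrence alone produces an $e$-expansion.

\begin{lem}\label{lem:walk}
Suppose that $V_0=2$, $V_1=E_1$ and $V_kE_1=V_{k+1}+V_{k-1}E_2$ in $\A$ for all $k\ge1$. Then
\[
2\prod_{c=1}^N(1+x_cE_1+x_c^2E_2)=\sum_{i,j\ge0}e_ie_j\,E_2^{\min(i,j)}V_{|i-j|}.
\]
\end{lem}

\begin{proof}
Each $V_k$ is a polynomial in $E_1$ and $E_2$, so all these elements commute by Lemma~\ref{lem:commute}. Put $M_{i,j}=E_2^{\min(i,j)}V_{|i-j|}$. Then $M_{i,j}E_2=M_{i+1,j+1}$. Moreover $M_{i,j}E_1=M_{i+1,j}+M_{i,j+1}$, by the recurrence if $i\ne j$ and by $V_0E_1=2V_1$ if $i=j$. Therefore
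\[
M_{i,j}(1+xE_1+x^2E_2)=M_{i,j}+xM_{i+1,j}+xM_{i,j+1}+x^2M_{i+1,j+1}.
\]
Start from $M_{0,0}=2$ and multiply by the $N$ factors in turn. Recording the set $I$ of steps that raise the first index and the set $J$ of steps that raise the second, we obtain
\[
\sum_{I,J\subseteq[N]}\Bigl(\prod_{c\in I}x_c\Bigr)\Bigl(\prod_{c\in J}x_c\Bigr)M_{|I|,|J|}=\sum_{i,j\ge0}e_ie_jM_{i,j}.\qedhere
\]
\end{proof}

It remains to read off the coefficients.

\begin{thm}[Cho--Huh {\cite[Theorem 3.3]{CH}}]\label{thm:main}
Let $P$ be a natural unit interval order on $[n]$ with no three-element chain, as is the case when $m_1=r<n$ and $m_{r+1}=n$. Let $\mathcal{T}_\ell$ be the set of $P$-tableaux $[a_{i,j}]$ of shape $2^\ell1^{n-2\ell}$ for which there is no $s\ge\ell+2$ with $a_{i,1}<_Pa_{s,1}$ for all $\ell+1\le i\le s-1$. Then
\[
X_G(\x,t)=\sum_{\ell=0}^{\lfloor n/2\rfloor}\Bigl(\sum_{T\in\mathcal{T}_\ell}t^{\inv_G(T)}\Bigr)e_{(n-\ell,\ell)} .
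\]
In particular, $X_G(\x,t)$ is symmetric and $e$-positive.
\end{thm}

\begin{proof}
Here $F(x)=1+xE_1+x^2E_2$, so \eqref{eq:color} and Lemmas~\ref{lem:rec} and~\ref{lem:walk} give
\[
X_G(\x,t)=\frac12\sum_{i+j=n}\co{E_2^{\min(i,j)}W_{|i-j|}}\,e_ie_j .
\]
The coefficient of $e_{(n-\ell,\ell)}$ is thus $\co{E_2^\ell W_{n-2\ell}}$ if $2\ell<n$, and $\co{E_2^\ell}$ if $2\ell=n$. It is a sum over lists of $\ell$ two-element chains followed by an admissible word (empty if $2\ell=n$), in which every element of $[n]$ appears once.

Write the chains as the first $\ell$ rows of a filling $T=[a_{i,j}]$, each increasing in $P$, and write the word down the rest of the first column. By the definition of the product in $\A$, the list contributes $t^{\inv_G(T)}$. In a two-cell row the left entry is minimal in $P$ and the right entry is maximal, so the conditions $a_{i+1,j}\not<_Pa_{i,j}$ with $i\le\ell$ hold automatically. The conditions with $i>\ell$, together with the absence of an index $s$, say precisely that the word is admissible. Hence the fillings obtained are exactly the elements of $\mathcal{T}_\ell$.
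\end{proof}

\begin{example}
Let $P=P(2,3,4)$, so that $G$ is the path on four vertices and $E_2=u_{\{1,3\}}+u_{\{1,4\}}+u_{\{2,4\}}$. The admissible words of length four are $1234$, $2134$, $3214$ and $4321$. For $\ell=1$ the lists are $(\{1,4\},23)$ and $(\{1,4\},32)$, and for $\ell=2$ they are the two orderings of $\{1,3\}$ and $\{2,4\}$. Therefore
\[
X_G(\x,t)=(1+t+t^2+t^3)e_4+(t+t^2)e_{(3,1)}+(t+t^2)e_{(2,2)}.
\]
\end{example}

\begin{rem}
The unit interval property enters only through Lemma~\ref{lem:commute}, which is trivial at $t=1$. At $t=1$ the proof therefore applies to every poset with no three-element chain, and recovers the $e$-positivity of $X_G(\x)$ for all complements of bipartite graphs \cite{SS,S1}.
\end{rem}

\subsection{The second class}\label{sec:second}

Now let $n\ge5$ and suppose that $K=\{2,\dots,n-1\}$ is a clique of $G$, as in \cite[Section 3.2]{CH}. Every word in $K$ is admissible, and a chain contains at most one element of $K$. So each two-element chain contains $1$ or $n$, each three-element chain has the form $\{1,v,n\}$, and there are no longer chains. In particular,
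\begin{equation}\label{eq:zero}
E_2^3=E_2E_3=E_3E_2=E_3^2=0 .
\end{equation}
We need one supplement to Lemma~\ref{lem:commute} and one to Lemma~\ref{lem:rec}.

\begin{lem}\label{lem:four}
We have $E_1E_3=E_3E_1$, and all coefficients of $E_2^2-2E_3E_1$ lie in $\mathbb{N}[t]$.
\end{lem}

\begin{proof}
Only the coefficients of $u_S$ with $S=\{1,v,y,n\}$ and $1<_Pv<_Pn$ need to be checked. If $y$ is adjacent to $1$, then $1<y<v$ and the edges within $S$ are $\{1,y\}$ and $\{y,v\}$. If $y$ is adjacent to $n$, then $v<y<n$ and the edges are $\{v,y\}$ and $\{y,n\}$. In both cases the coefficients of $u_S$ in $E_1E_3$, $E_3E_1$ and $E_2^2$ are $t$, $t$ and $2t$. Otherwise $\{v,y\}$ is the only edge, and they are $1+t$, $1+t$ and $2(1+t)$.
\end{proof}

\begin{lem}\label{lem:corr}
Let $V_k=W_k$ for $k\le2$ and $V_k=W_k-kE_1^{k-3}E_3$ for $k\ge3$. Then the $V_k$ satisfy the hypothesis of Lemma~\ref{lem:walk}.
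\end{lem}

\begin{proof}
Case (iii) in the proof of Lemma~\ref{lem:rec} can now occur, and in that case neither word is blocked. Hence
\[
W_kE_1=W_{k+1}+W_{k-1}E_2-R_k,
\]
where $R_1=0$ and, for $k\ge2$, $R_k$ is the sum of $u_wu_{\{a,b\}}$ over the triples $(w,a,b)$ in case (iii). For such a triple write $w=w'c$, so that $\{a,b,c\}$ is a chain $\{1,v,n\}$. We fix this chain and a word $w'$ of length $k-2$ disjoint from it, and count the valid choices of $c$.

If $k=2$, all three choices are valid, so $R_2=3E_3$. Let $k\ge3$, and note that $v$ is adjacent to every letter of $w'$. The choice $c=1$ is not valid, since $v$ fits $w'1$. The choice $c=v$ is valid exactly when $n$ is above every letter of $w'$, and the choice $c=n$ is valid exactly when it is not. Thus $R_k=E_1^{k-2}E_3$.

By Lemma~\ref{lem:four} and \eqref{eq:zero}, the differences $Y_k=W_k-V_k$ also satisfy $Y_kE_1=Y_{k+1}+Y_{k-1}E_2-R_k$. Subtracting gives the claim.
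\end{proof}

\begin{thm}\label{thm:second}
Let $n\ge5$, let $\{2,\dots,n-1\}$ be a clique of $G$, and put $D=\co{E_3E_1^{n-3}}$. Then
\begin{align*}
X_G(\x,t)={}&\co{W_n}\,e_n+\bigl(\co{E_2W_{n-2}}-D\bigr)e_{(n-1,1)}\\
&+\co{(E_2^2-2E_3E_1)E_1^{n-4}}\,e_{(n-2,2)}+D\,e_{(n-2,1,1)},
\end{align*}
and this expansion is $e$-positive.
\end{thm}

\begin{proof}
Let $f_d$, for $d=2,3$, be the sum of all monomials of degree $n$ in which one variable has exponent $d$ and the others have exponent at most $1$. In \eqref{eq:color}, the terms that involve $E_3$ contribute $Df_3$, by \eqref{eq:zero} and Lemma~\ref{lem:four}. The other terms are given by Lemmas~\ref{lem:walk} and~\ref{lem:corr}. Using \eqref{eq:zero} again, we find
\begin{align*}
X_G(\x,t)={}&\bigl(\co{W_n}-nD\bigr)e_n+\co{E_2W_{n-2}}\,e_{(n-1,1)}\\
&+\co{E_2^2W_{n-4}}\,e_{(n-2,2)}+Df_3 .
\end{align*}
Two disjoint two-element chains use both $1$ and $n$, so $E_2^2W_{n-4}=E_2^2E_1^{n-4}$. From $e_1e_{n-1}=f_2+ne_n$ and $(e_1^2-2e_2)e_{n-2}=f_3+f_2$ we get
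\[
f_3=ne_n-e_{(n-1,1)}-2e_{(n-2,2)}+e_{(n-2,1,1)},
\]
and the stated formula follows.

The first and last coefficients lie in $\mathbb{N}[t]$ by definition, and the third does by Lemma~\ref{lem:four}. For the second, each nonzero term $u_{\{1,v,n\}}u_w$ of $E_3E_1^{n-3}$ equals the term $u_{\{1,n\}}u_{vw}$ of $E_2W_{n-2}$, and different pairs $(v,w)$ give different words $vw$.
\end{proof}

\end{document}
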